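\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ep}{\mathbf{E}_p}
\newcommand{\sP}{\mathsf{\#P}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\rank}{rank}

\title{Where the Shapley Value of Matching Games Becomes Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aziz and de Keijzer proved that the \emph{Shapley value} of unweighted \emph{matching games} is $\sP$-complete to compute. We locate the boundary of this hardness. It holds on planar bipartite graphs of maximum degree three, and on every hereditary class in which subdivisions of all planar graphs of maximum degree three can be constructed efficiently. In the other direction, we give a $2^{O(k^3)}n^{O(1)}$ time algorithm for graphs of treewidth $k$.

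On minor-closed classes, the problem is therefore polynomial if the treewidth is bounded and $\sP$-complete otherwise. Under a circuit lower bound hypothesis for satisfiability, we obtain a characterization for \emph{every} subgraph-closed class: a quasi-polynomial algorithm exists if and only if the treewidth is polylogarithmic.

For weighted games on minor-closed classes the boundary is bounded \emph{bridge-depth}. In particular, weighted trees are tractable and weighted cacti are $\sP$-hard.
\end{abstract}

\section{Introduction}

When agents in a network create value by forming pairs, as buyers and sellers do, one must decide how to share that value. The \emph{matching game}, which extends the assignment game of Shapley and Shubik~\cite{SS}, models this situation. The players are the vertices of a graph, and a coalition is worth as much as the best matching among its members. The \emph{Shapley value}~\cite{Sh} pays each player the expected increase in worth that the player causes when everybody arrives in random order.

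Aziz and de Keijzer~\cite{AK} showed that computing this payoff is $\sP$-complete even for unweighted graphs, and that it is polynomial for maximum degree two. Their reduction adds a vertex adjacent to all others, so it preserves neither planarity, nor bipartiteness, nor a degree bound. Later work enlarged the tractable side to unweighted graphs of bounded treewidth~\cite{GLS}. In this paper we ask which restrictions on the graph make the problem tractable, and we answer the question for classes closed under natural containment relations.

\paragraph{Our results.}
Our main result, Theorem~\ref{th:main}, states that the unweighted problem is $\sP$-complete on every hereditary class in which a subdivision of any given planar graph of maximum degree three can be constructed in polynomial time. The class may dictate the lengths and parities of the subdivided edges. We complement this with a $2^{O(k^3)}n^{O(1)}$ algorithm for treewidth $k$ (Theorem~\ref{th:tw}). The two theorems have the following consequences.
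\begin{itemize}
\item The problem is $\sP$-complete on planar bipartite graphs of maximum degree three and arbitrarily large girth. The degree bound is optimal.
\item If a class is closed under minors or topological minors, or is defined by finitely many forbidden subgraphs, then the problem is polynomial when the class has bounded treewidth and $\sP$-complete otherwise (Corollary~\ref{cor:main}).
\item Assume that satisfiability needs circuits of size $2^{m^{\Omega(1)}}$. Then on an arbitrary subgraph-closed class, the problem has a quasi-polynomial algorithm if and only if the treewidth is polylogarithmic in the number of vertices (Theorem~\ref{th:all}).
\end{itemize}
We then turn to weighted games. On classes closed under minors or topological minors, the problem is polynomial when the bridge-depth is bounded and $\sP$-hard otherwise (Theorems~\ref{th:bd} and~\ref{th:weighted}). So the bounded treewidth algorithm does not extend to weights, even for treewidth two, unless $\mathsf{FP}=\sP$.

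We do not classify all hereditary classes, and we have no weighted analogue of Theorem~\ref{th:all}. Three auxiliary proofs are in the appendix.

\paragraph{Related Work.}
Besides the results above, \cite{AK} gives a fully polynomial randomized approximation scheme. Bousquet~\cite{Bo} gave a polynomial algorithm for unweighted trees. Greco, Lupia and Scarcello~\cite{GLS} used monadic second-order logic to handle unweighted graphs of bounded treewidth. They also treat allocation games, in which only one side of a bipartite graph consists of players. We know of no earlier hardness result for the Shapley value of matching games on planar graphs or graphs of bounded degree. The survey~\cite[Open Problem~8]{Survey} asks for the complexity of the Shapley value of fractional matching games. On bipartite graphs these coincide with matching games, so our result shows that they are $\sP$-hard.

Lower bounds for classes of large treewidth were developed by Kreutzer and Tazari~\cite{KT}, and a framework for finitely many forbidden subgraphs is given in~\cite{JM}. Closest in spirit is the work of Amarilli and Monet~\cite{AM} on weighted counting of matchings, which also has to cope with arbitrary subdivisions. Their instances carry freely chosen edge probabilities, whereas our unweighted instances carry no numbers at all.

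We borrow several ideas. Interpolation along a growing pendant path comes from~\cite{AK}. Jerrum~\cite{Je} earlier used Hamiltonian paths to show that counting trees is hard. Lemma~\ref{lem:even} is a polynomial, algorithmic form of the parity case of a theorem of Thomassen~\cite{Th}. The use of zero patterns in Theorem~\ref{th:tw} follows Nelson's count of representable matroids~\cite{Ne}. Bridge-depth is due to Bougeret, Jansen and Sau~\cite{BJS}.

\section{Preliminaries}

Graphs are finite and simple, and weights are nonnegative rationals written in binary. Let $G=(N,E,w)$ have $n$ vertices. For $S\subseteq N$, let $v(S)$ be the maximum weight of a matching in $G[S]$. The \emph{marginal contribution} of $r\notin S$ is $\Delta_r(S)=v(S\cup\{r\})-v(S)$. For a function $f$ on the subsets of $N\setminus\{r\}$, put
\[
\Ep f=\sum_{S\subseteq N\setminus\{r\}}f(S)\,p^{|S|}(1-p)^{n-1-|S|}.
\]
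This is a polynomial in $p$ of degree less than $n$. For $p\in[0,1]$ it is the expectation of $f$ when each player is present independently with probability $p$. The Shapley value of $r$ is
\begin{equation}\label{eq:owen}
\varphi_r(G)=\sum_{S\subseteq N\setminus\{r\}}\frac{|S|!\,(n-1-|S|)!}{n!}\,\Delta_r(S)=\int_0^1\Ep\Delta_r\,dp,
\end{equation}
where the second expression is Owen's~\cite{Ow}. For a graph class $\C$ we study the following problem.

\medskip
\noindent\textsc{Shapley}$(\C)$\\
Instance: An unweighted graph $G\in\C$ and a player $r$.\\
Question: Compute $\varphi_r(G)$.
\medskip

\noindent In \textsc{WeightedShapley}$(\C)$ the instance also includes weights. In the unweighted case $n!\,\varphi_r(G)$ counts the arrival orders in which $r$ contributes $1$, so it is a $\sP$ function. Statements of $\sP$-completeness refer to this number, and all reductions are Turing reductions.

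A graph is \emph{subcubic} if its maximum degree is at most three. A class is \emph{hereditary} if it is closed under induced subgraphs. A subdivision of a graph is always given together with the paths that replace the edges. We write $W^\circ$ for the graph obtained from $W$ by subdividing each edge exactly once. If $W'$ is a subgraph of $W$, then $(W')^\circ$ is an induced subgraph of $W^\circ$. We use two known facts.
\begin{itemize}
\item[(F1)] Every planar graph with $m$ vertices is a minor of a square grid of side $O(m)$~\cite{TT}. If a subcubic graph is a minor of $G$, then $G$ contains a subdivision of it~\cite{Di}. Both statements are constructive in polynomial time.
\item[(F2)] There is a constant $c$ such that, for $g\ge2$, every graph of treewidth at least $g^{c}$ has a $g\times g$ grid minor. The minor can be found in expected polynomial time~\cite{CC}.
\end{itemize}

\subsection{General insights}

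\begin{lemma}\label{lem:moments}
Let $c\in\{1,2\}$. A rational polynomial $Q$ of degree less than $d$ can be computed in polynomial time from the numbers $\int_0^1p^{cj}Q(p)\,dp$, $j=1,\dots,d$.
\end{lemma}
\begin{proof}
The coefficients of $Q$ solve a linear system with matrix $\bigl(1/(cj+i)\bigr)_{1\le j,i\le d}$. This is a Cauchy matrix, so it is nonsingular.
\end{proof}

For a directed path $P$ with edges $e_1,e_2,\dots$, let $\alt(P)=w(e_1)-w(e_2)+w(e_3)-\cdots$. A path without edges has $\alt(P)=0$.

\begin{lemma}\label{lem:alt}
For every $S$ and $r\notin S$, there is a path $P$ in $G[S\cup\{r\}]$ that starts at $r$ and satisfies $\Delta_r(S)=\alt(P)$.
\end{lemma}
\begin{proof}
Let $M$ and $M'$ be optimal matchings for $S\cup\{r\}$ and $S$. A component of $M\triangle M'$ that avoids $r$ can be switched in either matching, so its edges in $M$ and in $M'$ have equal total weight. Since $M'$ does not cover $r$, the component of $r$ is a path starting at $r$, which is trivial or begins with an edge of $M$. Take this path as $P$.
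\end{proof}

\section{Exact algorithms for restricted graph classes}

Let $B$ be a set of vertices of a graph $G'$, and let $I=V(G')\setminus B$. The \emph{profile} of $B$ in $G'$ is the function $X\mapsto v(I\cup X)-v(I)$ on the subsets of $B$, where $v$ is taken in $G'$. Both of our algorithms come from the next lemma, a dynamic program that is proved in the appendix.

\begin{lemma}\label{lem:dp}
Let $G$ be a weighted graph, given with a tree decomposition whose bags have at most $k$ vertices. Suppose that each set $B$ of at most $k$ vertices has at most $\rho$ different profiles in the subgraphs of $G$ that contain $B$. Then the Shapley value can be computed in time polynomial in $2^k$, $\rho$ and the size of the input.
\end{lemma}

\subsection{Unweighted graphs of small treewidth}

\begin{theorem}\label{th:tw}
The Shapley value of an unweighted graph $G$ can be computed in time $2^{O(\tw(G)^3)}n^{O(1)}$.
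\end{theorem}
\begin{proof}
A decomposition with bags of size at most $k=2\tw(G)+2$ can be found in time $2^{O(k)}n^{O(1)}$~\cite{Ko}. By Lemma~\ref{lem:dp}, it suffices to show that a set $B$ with $|B|\le k$ has only $2^{O(k^3)}$ profiles over all unweighted graphs $G'$.

Let $A$ be the skew-symmetric Tutte matrix of $G'$, with algebraically independent reals for the edges. Then $\rank A[U]=2v(U)$ for every vertex set $U$~\cite{Lo}. We apply three congruences.
\begin{enumerate}
\item Change the basis of $\mathbb R^I$ so that $A[I]=\operatorname{diag}(A_0,0)$ with $A_0$ nonsingular.
\item Add combinations of the rows and columns of $A_0$ to those of $B$, so as to clear the block between $A_0$ and $B$.
\item The block between the remaining coordinates of $I$ and $B$ has at most $k$ columns. Change the basis in these coordinates so that it has at most $k$ nonzero rows.
\end{enumerate}
Each step preserves every subspace $\mathbb R^{I\cup X}$ with $X\subseteq B$, and hence the rank of $A[I\cup X]$. Remove $A_0$, and remove or add zero rows and columns. We obtain a skew-symmetric matrix $A'$ indexed by $I'\cup B$, where $|I'|=k$, such that
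\[
2\bigl(v(I\cup X)-v(I)\bigr)=\rank A'[I'\cup X]\qquad\text{for all }X\subseteq B.
\]
The rank of a skew-symmetric matrix is the largest order of a nonzero principal minor. So the profile is determined by which principal minors of $A'$ vanish.

By a theorem of R\'onyai, Babai and Ganapathy~\cite{RBG}, $m$ polynomials of degree at most $d$ in $u$ variables have at most $\binom{md+u}{u}\le(md+1)^u$ zero patterns. Here $m\le4^k$, $d=2k$ and $u\le2k^2$, which gives $2^{O(k^3)}$ profiles.
\end{proof}

\subsection{Weighted graphs of bounded bridge-depth}

A \emph{tree of bridges} in $G$ is a subtree, possibly a single vertex, all of whose edges are bridges of $G$. The \emph{bridge-depth} $\bd(G)$ is $0$ for the empty graph and is the maximum over the components for a disconnected graph. For connected $G$ it equals $1+\min_T\bd(G-V(T))$, where $T$ ranges over the trees of bridges. Forests have bridge-depth at most one, and $\tw(G)\le\bd(G)$ always holds~\cite[Section~3]{BJS}.

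\begin{theorem}\label{th:bd}
\textsc{WeightedShapley}$(\C)$ is solvable in polynomial time if $\C$ has bounded bridge-depth.
\end{theorem}
\begin{proof}
Let $\pi_d$ be one more than the maximum number of directed paths in a graph with at most $n$ vertices and bridge-depth at most $d$. Thus $\pi_0=1$. Consider a connected such graph with $d\ge1$, and let $T$ be a tree of bridges whose removal leaves bridge-depth at most $d-1$.

Two vertices of $T$ are joined by only one path in the whole graph. Hence a path that meets $T$ consists of a path in $T$, preceded and followed by possibly empty paths that avoid $T$. Summing over components gives $\pi_d\le n(\pi_{d-1}+n^2\pi_{d-1}^2)\le2n^3\pi_{d-1}^2$. So $\pi_d$ is polynomial in $n$ for fixed $d$.

Now let $\bd(G)\le d$, and find a tree decomposition with bags of size at most $k=2d+2$~\cite{Ko}. Each value of a profile is a sum of at most $k$ marginal contributions in a subgraph of $G$. By Lemma~\ref{lem:alt}, a marginal contribution has at most $\pi_d$ possible values, including $0$. Thus Lemma~\ref{lem:dp} applies with $\rho=\pi_d^{\,k2^k}$.
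\end{proof}

\section{Computational complexity of the unweighted problem}

\begin{theorem}\label{th:main}
Let $\C$ be a hereditary class. Suppose that some polynomial-time algorithm, given a planar subcubic graph $F$, outputs a subdivision of $F$ that belongs to $\C$. Then \textsc{Shapley}$(\C)$ is $\sP$-complete.
\end{theorem}

The difficulty is that we cannot choose the lengths of the subdivided edges. We first show that Shapley values determine a weighted count of subtrees, obtained by evaluating a polynomial at $p=-1$. In this count a pendant path with $j$ edges acts as a vertex weight $2j+1$. Modulo a small prime these weights are arbitrary, and we use them to cancel the effect of the lengths.

\subsection{Two problems about trees}

We reduce from the following problem.

\medskip
\noindent\textsc{\#HamPaths}\\
Instance: A connected planar subcubic graph $H$ with exactly two leaves $s$ and $t$.\\
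Question: Compute the number of Hamiltonian paths of $H$.
\medskip

\noindent This problem is $\sP$-hard, because counting Hamiltonian cycles in planar subcubic graphs is $\sP$-hard~\cite{LOT}. Indeed, we may assume minimum degree at least two. To count the Hamiltonian cycles through an edge $uu'$, delete it and attach leaves to $u$ and $u'$; if the result is disconnected, the count is zero. Summing over the edges at a fixed vertex counts each cycle twice.

\begin{lemma}\label{lem:steiner}
From $H$ one can compute in polynomial time a connected planar subcubic graph $J$, a leaf $r$, a set $R$ of other leaves, polynomially bounded positive integer edge costs $c(e)$, and an integer $K$ with the following property. Every subtree of $J$ containing $R\cup\{r\}$ costs at least $K$, and the number of such subtrees of cost exactly $K$ is the number of Hamiltonian paths of $H$.
\end{lemma}
\begin{proof}
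Let $H$ have $h$ vertices, of which $n_2$ have degree two and $n_3$ have degree three. Give each edge of $H$ cost $M=8h+1$, and call these edges \emph{outer}. Put $r=s$ and place $t$ in $R$. The other vertices are replaced by gadgets.

To each vertex of degree two, attach a new leaf of $R$ by an edge of cost $1$. Replace each vertex of degree three by a hexagon $y_1x_3y_2x_1y_3x_2$ with edges of cost $1$, and attach its three outer edges at the \emph{ports} $y_1,y_2,y_3$. Inside the hexagon put vertices $o,o'$ and a leaf $z\in R$, with edges
\[
ox_1,\ ox_2\ \text{ of cost }4,\qquad o'x_3\ \text{ of cost }5,\qquad oo',\ o'z\ \text{ of cost }1.
\]
The resulting graph $J$ is planar and subcubic. Set $K=M(h-1)+8n_3+n_2$.

Consider a subtree of a hexagon gadget that contains $z$ and at least one port. If it uses two or more of the edges $ox_1,ox_2,o'x_3$, it costs at least $11$. If it uses exactly one, it contains a path of cost $6$ from $z$ to some $x_i$, and an arc of the hexagon through $x_i$ and its ports. So the least cost of connecting $z$ to one, two or three given ports is $7$, $8$ or $10$, respectively. For two ports the optimum is unique.

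Let $\tau$ be a subtree of $J$ that contains $R\cup\{r\}$ and costs at most $K$. It meets every gadget, and $K<Mh$, so it has exactly $h-1$ outer edges. These form a spanning tree of $H$, and the part of $\tau$ in each gadget is connected. Let $d_u$ be the degree of $u$ in the spanning tree. Then $\sum_{u\ne s,t}(d_u-2)=0$.

The part of $\tau$ in the gadget of $u$ costs at least $1+(d_u-2)$ if $u$ has degree two. It costs at least $8+(d_u-2)$ if $u$ has degree three, with strict inequality when $d_u=3$. So $\tau$ costs at least $K$. Equality forces $d_u\le2$ for all $u$, so the outer edges form a Hamiltonian path. Conversely, each Hamiltonian path extends to exactly one such tree of cost $K$.
\end{proof}

Now let $W$ be any graph with a distinguished leaf $r$. For a subtree $T$ of $W$, let $\partial T$ be the number of edges outside $T$ that have at least one end in $T$. Define
\[
Q_W(p)=\sum_{T\ni r}p^{2|E(T)|}(1-p)^{\partial T},\qquad Z(W)=Q_W(-1)=\sum_{T\ni r}2^{\partial T},
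\]
where the sums range over the subtrees containing $r$. Let $W_j$ be $W$ with a path of $j$ edges attached at $r$. Its distinguished leaf is the far end $r_j$ of this path.

\begin{lemma}\label{lem:trees}
$Z(W)$ can be computed in polynomial time from the numbers $\varphi_{r_j}(W_j^\circ)$ for $j=1,\dots,|V(W^\circ)|$.
\end{lemma}
\begin{proof}
Call the vertices of $W$ \emph{old} and the other vertices of $W^\circ$ \emph{new}. Call a component of $W^\circ[S]$ \emph{deficient} if it equals $T^\circ$ for a subtree $T$ of $W$. We claim that $v(S)$ is the number of old vertices in $S$ minus the number of deficient components. (This is the familiar rank formula for bicircular matroids.)

A component with $a\ge1$ old vertices contains $T^\circ$ for a tree $T$ on these vertices. The graph $T^\circ$ has $a-1$ new vertices, and it has a matching that covers all old vertices except any prescribed one. So the matching number is $a-1$ if the component is deficient. Otherwise the component has a further new vertex, which can be matched to an old neighbour, and the matching number is $a$. Components without old vertices have no edges. This proves the claim.

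Let $r\notin S$, and let $e$ be the unique neighbour of $r$ in $W^\circ$. If $e\in S$, then $e$ has degree at most one in $W^\circ[S]$, so its component is not deficient. Hence adding $r$ destroys no deficient component. It follows that $\Delta_r(S)=0$ if the component of $r$ in $W^\circ[S\cup\{r\}]$ is deficient, and $\Delta_r(S)=1$ otherwise. That component equals $T^\circ$ exactly when the $2|E(T)|$ vertices of $T^\circ-r$ are present and the $\partial T$ neighbours of $T^\circ$ are absent. Therefore $\Ep\Delta_r=1-Q_W(p)$, and in particular $\deg Q_W<|V(W^\circ)|$.

Separating the one-vertex tree from the others gives $Q_{W_j}=(1-p)+p^2Q_{W_{j-1}}$. Applying the previous paragraph to $W_j$ and using~\eqref{eq:owen}, we get
\[
\varphi_{r_j}(W_j^\circ)=1-\int_0^1(1-p)\sum_{i=0}^{j-1}p^{2i}\,dp-\int_0^1p^{2j}Q_W(p)\,dp.
\]
Lemma~\ref{lem:moments} now yields $Q_W$, and hence $Z(W)$.
\end{proof}

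\subsection{The reduction}

To apply Lemma~\ref{lem:trees} inside an arbitrary subdivision, we need paths of even length. We also need a path at the root that is as long as the rest of the graph. The next two lemmas provide these, and are proved in the appendix.

\begin{lemma}\label{lem:even}
From a planar subcubic graph $F$ one can compute in polynomial time a planar subcubic graph $F^*$ with the following property. In any subdivision of $F^*$ one can find in polynomial time an induced subgraph $X^\circ$, where $X$ is a subdivision of $F$.
\end{lemma}

\begin{lemma}\label{lem:tail}
From a connected planar subcubic graph $F$ with a leaf $r$ one can compute in polynomial time a planar subcubic graph $F^+$ with the following property. In any subdivision of $F^+$ one can find in polynomial time a subdivision $W$ of $F$, together with a path of $|V(W^\circ)|$ edges that starts at $r$ and is otherwise disjoint from $W$.
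\end{lemma}

\begin{proposition}\label{prop:red}
From an instance $H$ of \textsc{\#HamPaths} and an integer $b$ in unary, one can compute in polynomial time a planar subcubic graph $\Pi$ with the following property. Given any subdivision $Y$ of $\Pi$ with at most $2^b$ vertices, the Hamiltonian paths of $H$ can be counted in time polynomial in $|V(H)|+b+|V(Y)|$, using an oracle for Shapley values in induced subgraphs of $Y$.
\end{proposition}
\begin{proof}
Take $J,r,R,c,K$ from Lemma~\ref{lem:steiner}, and let $D=|R|+\sum_ec(e)$. Let $L$ be the $k$-th prime, where
\[
k=D+4|E(J)|(b+1)+|E(H)|+1.
\]
By Chebyshev's bound, $L$ is polynomially bounded. Replace each edge $e=xx'$ of $J$ by a path $x\,m_{e,1}\,m_{e,2}\,m_{e,3}\,x'$. Call the vertices $m_{e,i}$ and the vertices of $R$ \emph{controls}, and attach a pendant path of $L$ edges to each control. The result is a connected planar subcubic graph $F$ with leaf $r$. Put $\Pi=(F^+)^*$.

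Given $Y$, Lemmas~\ref{lem:even} and~\ref{lem:tail} yield an induced subgraph $X^\circ$ of $Y$, and inside $X$ a subdivision $W$ of $F$ with a long path at $r$. Let $W'$ arise from $W$ by shortening the pendant path at each control $m$ to any length $j_m\in\{0,\dots,L\}$. Every graph needed to apply Lemma~\ref{lem:trees} to $W'$ is an induced subgraph of $X^\circ$. So the oracle lets us compute $Z(W')$.

\emph{Expanding $Z(W')$.}
Suppose that a subtree $T\ni r$ enters a path of $\ell$ edges from one end and stops before the other end. It can do so in $\ell$ ways, each with one boundary edge, for a total factor of $2\ell$. Hence the pendant path at a control $m\in T$ contributes the factor $z_m=2j_m+1$, where the extra $1$ accounts for taking the whole path.

Fix an edge $e=xx'$ of $J$. Its path in $W$ is cut by the controls into four segments, of lengths $\ell_1,\dots,\ell_4\ge1$ in order from $x$. Write $g_i=2\ell_i$, and write $z_1,z_2,z_3$ for the factors of its three controls.

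The vertices of $J$ that lie in $T$, and the edges of $J$ whose paths lie entirely in $T$, form a subtree $\tau\ni r$ of $J$. Once $\tau$ is fixed, the choices for $T$ along different edges of $J$, and at different vertices of $R$, are independent. Therefore
\begin{equation}\label{eq:expand}
Z(W')=\sum_{\tau\ni r}\ \prod_{m\in R\cap V(\tau)}z_m\prod_{e\in E(J)}\omega_e(\tau),
\end{equation}
where $\omega_e(\tau)$ is the following integer polynomial in $z_1,z_2,z_3$, of degree at most one in each variable. If $e\in E(\tau)$, then $\omega_e(\tau)=z_1z_2z_3$. If $e\notin E(\tau)$, then
\begin{equation}\label{eq:omega}
\omega_e(\tau)=(g_1+z_1g_2)^{[x\in\tau]}\,(g_4+z_3g_3)^{[x'\in\tau]}+z_2\cdot(\text{a polynomial in }z_1,z_3).
\end{equation}
Here $[\,\cdot\,]$ denotes an indicator. The first term collects the choices with $m_{e,2}\notin T$, and the second collects the others.

\emph{Cancelling the lengths.}
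Call a prime $q\le L$ \emph{good} if $q>D$ and, for every edge $e$ of $J$, it divides none of $g_1-1$, $g_2$, $g_3$, $g_4-1$. These are positive integers of value at most $2^{b+1}$, so each has at most $b+1$ prime factors. By the choice of $L$, there are at least $|E(H)|+1$ good primes.

Fix a good prime $q$. It is odd, so $z_m=2j_m+1$ can be given any value in $\mathbb F_q$ by a choice of $j_m<q$. For $\lambda,\mu\in\mathbb F_q$, set $z_m=\mu$ for $m\in R$, and on each edge $e$ set
\[
z_1=\frac{1-g_1}{g_2},\qquad z_3=\frac{1-g_4}{g_3},\qquad z_2=\frac{\lambda^{c(e)}}{z_1z_3}.
\]
These values are well defined because $q$ is good. Now $\omega_e(\tau)=\lambda^{c(e)}$ for $e\in E(\tau)$. By~\eqref{eq:omega}, for $e\notin E(\tau)$ the factor $\omega_e(\tau)$ is $1$ plus a constant multiple of $\lambda^{c(e)}$. So~\eqref{eq:expand}, taken modulo $q$, is the value at $(\lambda,\mu)$ of a polynomial
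\[
\sum_{\tau\ni r}\mu^{|R\cap V(\tau)|}\,\lambda^{c(\tau)}\bigl(1+\lambda\,u_\tau(\lambda)\bigr),\qquad u_\tau\in\mathbb F_q[\lambda].
\]
Its degree is at most $D<q$, so we can interpolate it from its values on $\mathbb F_q^2$. By Lemma~\ref{lem:steiner}, the coefficient of $\mu^{|R|}\lambda^K$ is the number of Hamiltonian paths of $H$ modulo $q$. This number is at most $2^{|E(H)|}$, which is less than the product of the good primes. The Chinese remainder theorem recovers it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $H$, apply Proposition~\ref{prop:red} with $b=|V(H)|$, and construct a subdivision $Y\in\C$ of $\Pi$. It has $b^{O(1)}$ vertices. This is at most $2^b$ unless $b$ is below a constant, in which case we use brute force. All oracle queries lie in $\C$, since $\C$ is hereditary.
\end{proof}

\subsection{Subgraph-closed classes}

\begin{corollary}\label{cor:main}
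\leavevmode
\begin{itemize}
\item[(i)] For every $g$, \textsc{Shapley} is $\sP$-complete on planar bipartite subcubic graphs of girth at least $g$.
\item[(ii)] Let $\C$ be closed under minors or topological minors, or be defined by finitely many forbidden subgraphs. Then \textsc{Shapley}$(\C)$ is solvable in polynomial time if $\C$ has bounded treewidth, and is $\sP$-complete otherwise.
\item[(iii)] Let $\C$ be subgraph-closed, and suppose that a member of treewidth at least $k$ can be constructed in time $k^{O(1)}$. Then \textsc{Shapley}$(\C)$ is $\sP$-hard under zero-error randomized reductions.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), replace each edge of $F$ by a path of length $2g$ and apply Theorem~\ref{th:main}. For (iii), use (F1) and (F2) to find $Y$ in the proof of that theorem.

In (ii), the bounded case follows from Theorem~\ref{th:tw}. Otherwise, by (F1) and (F2), $\C$ contains some subdivision of every planar subcubic graph $F$. If $\C$ is closed under minors or topological minors, it contains $F$ itself.

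Suppose instead that $\C$ is defined by forbidden subgraphs with at most $m$ vertices each. Let $F_m$ be $F$ with every edge replaced by a path of length $m$. A subgraph $A$ of $F_m$ with at most $m$ vertices is a subcubic forest in which each component has at most one vertex of degree three. Such a forest is a subgraph of each of its subdivisions, so $A\in\C$ and $A$ is not forbidden. Hence $F_m\in\C$, and Theorem~\ref{th:main} applies.
\end{proof}

Bounded treewidth cannot be the criterion for all subgraph-closed classes. Consider the graphs in which every nonempty subgraph $G'$ satisfies $\tw(G')^3\le1+\log_2|V(G')|$. This class contains a long subdivision of every graph, so it has unbounded treewidth, yet Theorem~\ref{th:tw} gives a polynomial algorithm for it. The statement for general classes must therefore involve the growth of the treewidth. We use the following relative of the non-uniform exponential time hypothesis.
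\begin{itemize}
\item[(H)] There is $\varepsilon\in(0,1)$ such that, for all sufficiently large $m$, no circuit of size $2^{m^\varepsilon}$ decides the satisfiability of 3-CNF formulas of length $m$.
\end{itemize}

\begin{theorem}\label{th:all}
Assume \textup{(H)}, and let $\C$ be any subgraph-closed class. Then \textsc{Shapley}$(\C)$ is solvable in time $2^{(\log n)^{O(1)}}$ if and only if the $n$-vertex graphs of $\C$ have treewidth $(\log n)^{O(1)}$.
\end{theorem}
\begin{proof}
Sufficiency follows from Theorem~\ref{th:tw}. For necessity, suppose that there is an algorithm with running time $2^{O((\log n)^a)}$, where $a\ge1$, and that the treewidth is not polylogarithmic.

The satisfiability of a formula of length $m$ reduces in polynomial time to instances of \textsc{\#HamPaths}. For these instances and $b=m$, Proposition~\ref{prop:red} gives graphs $\Pi$ of size $m^{O(1)}$. By (F1) and (F2) there is a constant $c$ such that, for large $m$, every graph of treewidth at least $m^c$ has a grid minor that is large enough to contain all these $\Pi$ as minors.

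By assumption, there are arbitrarily large $G\in\C$ with $\tw(G)\ge(\log_2|V(G)|)^{2ac/\varepsilon}$. For such a $G$, put $m=\lfloor\tw(G)^{1/c}\rfloor$. Then
\[
\log_2|V(G)|\le(m+1)^{\varepsilon/(2a)}\le m
\]
when $G$ is large. Use $G$ and its grid minor as advice for inputs of length $m$. By (F1) we can find a subdivision $Y\subseteq G$ of each $\Pi$, and $Y$ has at most $2^b$ vertices. We run Proposition~\ref{prop:red} and answer its queries, which lie in $\C$, with the assumed algorithm. The total time is $2^{O(m^{\varepsilon/2})}$. This gives circuits of size $2^{O(m^{\varepsilon/2})}$ for infinitely many $m$, contradicting (H).
\end{proof}

\section{Computational complexity of the weighted problem}

The \emph{triangle-path} of length $t$ consists of disjoint triangles $a_ib_ic_i$, $1\le i\le t$, and the edges $b_ia_{i+1}$, $1\le i<t$. Bougeret, Jansen and Sau~\cite[Section~4]{BJS} proved that, for every $t$, each graph of sufficiently large bridge-depth has this graph as a minor.

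\begin{theorem}\label{th:weighted}
Let $\C$ be a class in which a subdivision of the triangle-path of length $t$ can be constructed in time $t^{O(1)}$. Then \textsc{WeightedShapley}$(\C)$ is $\sP$-hard.
\end{theorem}
\begin{proof}
We reduce from counting the $x\in\{0,1\}^k$ with $\sum_i\alpha_ix_i=\beta$, where the $\alpha_i$ are positive integers and $0\le\beta\le\sum_i\alpha_i$. This problem is $\sP$-hard. Indeed, counting perfect matchings~\cite{Va} in a graph with $k$ edges reduces to it by taking $\alpha_{uu'}=(k+1)^u+(k+1)^{u'}$ and $\beta=\sum_u(k+1)^u$. By~\eqref{eq:owen}, edges of weight zero and isolated vertices do not affect the other Shapley values. So we may query any subgraph of a member of $\C$.

\emph{The graph.}
Construct a subdivision of the triangle-path of length $5(4k+1)$. It is a sequence of disjoint cycles joined by paths, which we call \emph{links}. Each cycle has an \emph{entry} $a_i$ and an \emph{exit} $b_i$, joined by a \emph{short} route and a \emph{long} route, with ties broken arbitrarily. A long route has at least two edges.

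Split the sequence into five segments, each consisting of $4k+1$ consecutive cycles and the links between them. Choose a segment with the fewest vertices, say $d$. After reversing the sequence if necessary, two other segments precede it. Let $s$ and $z$ be the entries of its first and last cycles. Walking backwards from $s$ along long routes, we visit at least half of the vertices of each of the two preceding segments. This gives a path $s=y_0,y_1,\dots,y_d$ that meets the chosen segment only in $s$.

Let $P_0$ be the $s$--$z$ path along short routes, and let $\ell$ be its number of edges. Group the first $4k$ cycles of the segment into $2k$ consecutive pairs. From each pair form a \emph{block}, consisting of one even cycle if the pair has one, and of both odd cycles otherwise. Keep $k$ blocks whose first entries lie at distances of the same parity from $s$ along $P_0$. Put $\sigma=1$ if this parity is even and $\sigma=-1$ if it is odd.

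Let $\Gamma$ be the union of $P_0$ and the long routes of the kept blocks. Then $z$ is a leaf of $\Gamma$. There are exactly two ways to traverse a kept block with the same length parity as $P_0$ does: by short routes only, or by long routes only. For the $i$-th kept block, let $\delta_i\ge0$ be the difference between their lengths. For $x\in\{0,1\}^k$, let $P_x$ be the $s$--$z$ path that takes the long routes exactly in the blocks with $x_i=1$. It has $\ell+\sum_i\delta_ix_i$ edges, and different $x$ give different vertex sets.

\emph{The weights.}
Put
\[
A=1+\sum_i\alpha_i,\qquad \epsilon_i=\alpha_i+A\delta_i,\qquad B=1+\sum_i\epsilon_i,\qquad U=2(k+1)B.
\]
Give the edge at $z$ \emph{base weight} $U$, and all other edges of $\Gamma$ base weight $2U$. Then make two perturbations for each kept block $i$. Add $\epsilon_i$ to the first edge of the long route of its first cycle. Add $\pm B$ to the link edge $f_i$ that follows the block, with the sign that $f_i$ has in $\alt(P_0)$. The absolute values of all perturbations sum to less than $U/2$, so the weights are positive integers. For integers $0\le\delta\le\sum_i\delta_i$, let
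\[
\theta_\delta=U+kB+\sigma(\beta+A\delta).
\]
Since $\beta+A\delta\le\sum_i\epsilon_i<B$, we have $|\theta_\delta-U|<U/2$.

\emph{Claim 1. A path $P$ in $\Gamma$ starting at $s$ has $\alt(P)=\theta_\delta$ if and only if $P=P_x$ for some $x$ with $\sum_i\alpha_ix_i=\beta$ and $\sum_i\delta_ix_i=\delta$.}

The alternating sum of the base weights is $U$ if $P$ ends at $z$, and is $0$ or $2U$ otherwise. So $\alt(P)=\theta_\delta$ forces $P$ to end at $z$, and hence to contain every $f_i$. If some $f_i$ had opposite signs in $\alt(P)$ and $\alt(P_0)$, then
\[
\alt(P)<U+(k-1)B<\theta_\delta.
\]
So all these signs agree. Thus $P$ traverses each block with the same parity as $P_0$, and $P=P_x$ for some $x$. Finally, $\alt(P_x)=U+kB+\sigma\sum_i\epsilon_ix_i$. Since $\beta$ and $\sum_i\alpha_ix_i$ both lie in $[0,A)$, this equals $\theta_\delta$ exactly when both equations hold.

\emph{Claim 2. For every $x$, $\Delta_s(V(P_x)\setminus\{s\})=\alt(P_x)$.}

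Let $V'$ be $V(P_x)$ or $V(P_x)\setminus\{s\}$. Base weights are multiples of $U$, so an optimal matching of $\Gamma[V']$ has maximum base weight. It therefore covers exactly $V'$ if $|V'|$ is even, and exactly $V'\setminus\{z\}$ if $|V'|$ is odd.

Suppose that it uses an edge outside $P_x$. This edge is the short route of a cycle whose long route lies on $P_x$. The interior vertices of the long route are then matched among themselves, so the cycle is even and forms a block $i$. Switching the matching around this cycle gains $\epsilon_i>0$, a contradiction. Hence the optimal matching consists of the odd-numbered edges of $P_x$ when $s\in V'$, and of the even-numbered edges when $s\notin V'$. This proves the claim.

By Lemma~\ref{lem:alt} and Claim~1, every coalition $S$ with $\Delta_s(S)=\theta_\delta$ contains $V(P_x)\setminus\{s\}$ for a solution $x$ of the two equations. So $|S|\ge\ell+\delta$. By Claim~2, the coalitions of size exactly $\ell+\delta$ with $\Delta_s(S)=\theta_\delta$ correspond bijectively to these solutions. Their number is therefore the coefficient of $p^{\ell+\delta}$ in the polynomial $\Ep[\Delta_s=\theta_\delta]$. Summing over $\delta$ gives the count we want.

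\emph{Computing the polynomials.}
Fix a positive integer $\theta$, and write $u^+=\max(u,0)$. Let $\Gamma_j$ be $\Gamma$ together with the path $y_0\dots y_j$, whose edges get weight $\theta$. Let $D_j$ be the marginal contribution of $y_j$ to a random coalition in $\Gamma_j$, so that $D_0=\Delta_s$.

For $j\ge1$, $D_j$ equals $(\theta-D_{j-1})^+$ if $y_{j-1}$ is present, and $0$ otherwise. In particular $0\le D_j\le\theta$. With $R_\theta=\Ep(\theta-\Delta_s)^+$, this gives
\[
\Ep D_1=pR_\theta,\qquad \Ep D_j=p(\theta-\Ep D_{j-1})\quad(j\ge2).
\]
So $\Ep D_j$ is a known polynomial minus $(-p)^jR_\theta$. Since $\deg R_\theta<d$, equation~\eqref{eq:owen} and Lemma~\ref{lem:moments} yield $R_\theta$ from the values $\varphi_{y_j}(\Gamma_j)$, $j=1,\dots,d$. Finally, $\Delta_s$ takes integer values, so
\[
\Ep[\Delta_s=\theta]=R_{\theta+1}-2R_\theta+R_{\theta-1}.\qedhere
\]
\end{proof}

\begin{corollary}
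Let $\C$ be closed under minors or topological minors. Then \textsc{WeightedShapley}$(\C)$ is solvable in polynomial time if $\C$ has bounded bridge-depth, and is $\sP$-hard otherwise. The problem is also $\sP$-hard on bipartite subcubic cacti.
\end{corollary}
\begin{proof}
Triangle-paths are subcubic. So by the result of~\cite{BJS} quoted above and by (F1), such a class of unbounded bridge-depth contains all of them. Now apply Theorems~\ref{th:bd} and~\ref{th:weighted}. For the last statement, subdivide each edge of a triangle-path once.
\end{proof}

Large weights are essential for hardness on cacti. With integer weights at most $w_{\max}$, a set of $k$ vertices has at most $(kw_{\max}+1)^{2^k}$ profiles. So Lemma~\ref{lem:dp} gives a pseudo-polynomial algorithm on every class of bounded treewidth.

\begin{thebibliography}{99}\small
\bibitem{AM} A.~Amarilli and M.~Monet. Weighted counting of matchings in unbounded-treewidth graph families. In \emph{MFCS}, 2022. arXiv:2205.00851.
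\bibitem{AK} H.~Aziz and B.~de Keijzer. Shapley meets Shapley. In \emph{STACS}, 2014. arXiv:1307.0332.
\bibitem{Survey} M.~Benedek, P.~Bir\'o, M.~Johnson, D.~Paulusma and X.~Ye. The complexity of matching games: a survey. \emph{J. Artif. Intell. Res.} 77:459--485, 2023.
\bibitem{BJS} M.~Bougeret, B.~M.~P.~Jansen and I.~Sau. Bridge-depth characterizes which minor-closed structural parameterizations of Vertex Cover admit a polynomial kernel. \emph{SIAM J. Discrete Math.} 36, 2022. arXiv:2004.12865.
\bibitem{Bo} N.~Bousquet. The Shapley value of matching games on trees. Manuscript, 2015.
\bibitem{CC} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM} 63(5), 2016.
\bibitem{Cy} M.~Cygan et al. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{Di} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.
\bibitem{GLS} G.~Greco, F.~Lupia and F.~Scarcello. Coalitional games induced by matching problems: complexity and islands of tractability for the Shapley value. \emph{Artif. Intell.} 278:103180, 2020.
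\bibitem{Je} M.~Jerrum. Counting trees in a graph is \#P-complete. \emph{Inform. Process. Lett.} 51:111--116, 1994.
\bibitem{JM} M.~Johnson, B.~Martin, J.~J.~Oostveen, S.~Pandey, D.~Paulusma, S.~Smith and E.~J.~van Leeuwen. Complexity framework for forbidden subgraphs I: the framework. \emph{Algorithmica}, 2025.
\bibitem{Ko} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. In \emph{FOCS}, 2021.
\bibitem{KT} S.~Kreutzer and S.~Tazari. Lower bounds for the complexity of monadic second-order logic. In \emph{LICS}, 2010.
\bibitem{LOT} M.~Li\'skiewicz, M.~Ogihara and S.~Toda. The complexity of counting self-avoiding walks in subgraphs of two-dimensional grids and hypercubes. \emph{Theoret. Comput. Sci.} 304:129--156, 2003.
\bibitem{Lo} L.~Lov\'asz. On determinants, matchings, and random algorithms. In \emph{FCT}, 1979.
\bibitem{Ne} P.~Nelson. Almost all matroids are nonrepresentable. \emph{Bull. London Math. Soc.} 50:245--248, 2018.
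\bibitem{Ow} G.~Owen. Multilinear extensions of games. \emph{Management Sci.} 18:64--79, 1972.
\bibitem{RBG} L.~R\'onyai, L.~Babai and M.~K.~Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.} 14:717--735, 2001.
\bibitem{Sh} L.~S.~Shapley. A value for $n$-person games. In \emph{Contributions to the Theory of Games II}, 1953.
\bibitem{SS} L.~S.~Shapley and M.~Shubik. The assignment game I: the core. \emph{Internat. J. Game Theory} 1:111--130, 1972.
\bibitem{TT} R.~Tamassia and I.~G.~Tollis. A unified approach to visibility representations of planar graphs. \emph{Discrete Comput. Geom.} 1:321--341, 1986.
\bibitem{Th} C.~Thomassen. On the presence of disjoint subgraphs of a specified type. \emph{J. Graph Theory} 12:101--111, 1988.
\bibitem{Va} L.~G.~Valiant. The complexity of computing the permanent. \emph{Theoret. Comput. Sci.} 8:189--201, 1979.
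\end{thebibliography}

\section*{Appendix}

\paragraph{Proof of Lemma~\ref{lem:dp}.}
Convert the decomposition into a nice one, with empty root and leaf bags and with each edge introduced exactly once~\cite{Cy}. Consider a node with bag $B$, and let $G'$ be the graph built up to this node. For $S\subseteq V(G')$ and $X\subseteq S\cap B$, let $f_S(X)$ be the maximum weight of a matching in $G'[(S\setminus B)\cup X]$.

The \emph{state} of $S$ consists of $|S|$, the set $S\cap B$ and the profile $f_S-f_S(\emptyset)$. At most $(n+1)2^k\rho$ states occur. For each of them we store the number of sets $S$ in that state and the sum of $f_S(\emptyset)$ over these sets. A leaf has only $S=\emptyset$. At the other nodes, $f_S$ is obtained from the corresponding functions $f$, or $f_1$ and $f_2$, at the children:
\begin{itemize}
\item Introducing a vertex $u$, which may or may not be put in $S$: $f_S(X)=f(X\setminus\{u\})$.
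\item Introducing an edge $uu'$: $f_S(X)=\max\{f(X),\,w(uu')+f(X\setminus\{u,u'\})\}$ if $u,u'\in X$, and $f_S(X)=f(X)$ otherwise.
\item Forgetting $u$: $f_S(X)=f(X\cup\{u\})$ if $u\in S$, and $f_S(X)=f(X)$ otherwise.
\item Joining two sets that agree on $B$: $f_S(X)=\max_{X'\subseteq X}\bigl(f_1(X')+f_2(X\setminus X')\bigr)$.
\end{itemize}
Adding a constant to a child's function adds the same constant to $f_S$. So the children's states, with the choice made at an introduced vertex, determine the new state. They also determine the amount by which $f_S(\emptyset)$ exceeds the sum of the children's values at $\emptyset$. The counts and sums can thus be propagated in the stated time, by running through all states or pairs of states.

At the root we obtain $A_j(G)=\sum_{|S|=j}v(S)$ for every $j$. We do the same for $G-r$. The sum of $\Delta_r(S)$ over the sets $S\not\ni r$ of size $j$ equals $A_{j+1}(G)-A_{j+1}(G-r)-A_j(G-r)$, and~\eqref{eq:owen} gives $\varphi_r(G)$. \qed

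\paragraph{A 3-connected host.}
The two remaining proofs use the following construction. From a planar subcubic graph $F$ we can compute a 3-connected cubic planar graph $K$ and a vertex $x$ such that $K-x$ contains a subdivision of $F$.

To do so, add four isolated vertices to $F$ and add edges to obtain a simple plane triangulation. Then replace each vertex of degree $d$ by a $d$-cycle, whose vertices receive the $d$ incident edges in their cyclic order. By Steinitz's theorem, the result $K$ is the graph of a truncated 3-polytope, so it is planar, cubic and 3-connected. Choose $x$ on the cycle of an added vertex. Then $F$ is a minor of $K-x$, and (F1) applies.

\paragraph{Proof of Lemma~\ref{lem:even}.}
Call a subdivision \emph{even} if every edge is replaced by a path of even length. The even subdivisions of $F$ are exactly the graphs $X^\circ$ with $X$ a subdivision of $F$. Take $K$ and $x$ as above. It is enough to find an even subdivision of $K$ or of $K-x$, since either contains one of $F$.

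Form $K_1$ from $K$ by replacing each vertex $u$ with a copy $K^u$ of $K-x$. The three edges at $u$ are attached to the three former neighbours of $x$, respecting planarity. The graph $K_1$ is planar, cubic, connected and bridgeless, hence 2-connected.

We claim that every bipartite subdivision of $K_1$ contains an even subdivision of $F$. Colour it properly with red and blue. If all vertices of some $K^u$ are blue, then the subdivided $K^u$ is an even subdivision of $K-x$. Otherwise choose a red vertex in each $K^u$. By Menger's theorem, $K$ has three internally disjoint paths from this vertex to $x$. These give three paths in $K^u$, one of them possibly trivial, that join the red vertex to the three attachment vertices and are otherwise disjoint. Together with the edges between the copies, they yield a subdivision of $K$ whose branch vertices are all red. This subdivision is even, which proves the claim.

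Next, subdivide one edge of $K_1$ by two adjacent vertices $a,b$, obtaining $K_1'$. Form $K_2$ from $K$ by replacing each edge $uu'$ with a copy of $K_1'$ and the edges $ua$ and $bu'$. Since $a$ and $b$ lie on a common face, $K_2$ is planar, and it is cubic.

Consider any subdivision of $K_2$. If some subdivided copy of $K_1'$ is bipartite, the claim applies. Otherwise each subdivided copy is 2-connected and has an odd cycle. Two disjoint paths from $\{a,b\}$ to this cycle, completed by either of its arcs, give $a$--$b$ paths of both parities. Choosing the appropriate one in each copy yields an even subdivision of $K$.

Finally, put $F^*=K_2^\circ$. In a subdivision of $F^*$, every path that replaces an edge of $K_2$ has an interior vertex. The subgraph found above consists of vertices of $K_2$ and whole such paths, so it is induced. All steps take polynomial time. \qed

\paragraph{Proof of Lemma~\ref{lem:tail}.}
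Take $K$ as above, and let $ur$ be the edge at the leaf $r$ in the subdivision of $F$ contained in $K$. Replace this edge by a path $u\,a\,b\,r$. The resulting graph $K'$ is planar and 2-connected, and it contains a subdivision of $F$ in which $a$ plays the role of $r$.

Let $m=|E(K')|$. Arrange $3m+1$ copies of $K'$ in a cycle, and join the vertex $a$ of each copy to the vertex $b$ of the next. This gives a planar subcubic graph $F^+$.

In a subdivision of $F^+$, choose a subdivided copy with the fewest edges, say $s$. Let $W$ be the subdivision of $F$ inside it, rooted at $a$. Since $W$ is connected, $|V(W^\circ)|\le2s+1\le3s$.

In every other copy, some edge of $K'$ is replaced by a path of length at least $s/m$. As $K'$ is 2-connected, it has a $b$--$a$ path through that edge. Starting at the root of $W$ and following these paths through the other $3m$ copies, we obtain a path with at least $3s$ edges that meets $W$ only in its root. An initial part of it has the required length. \qed

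\end{document}
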